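# Asymptotically Exact Quasielectron Wavefunctions and their Degeneracy for the FQHE on a Disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct quasielectron trial wavefunctions for $N$ electrons with the short range interaction on a disk, one flux quantum short of filling factor $1/3$. They obey the cutoff of the disk exactly, and their energies become degenerate as $N\to\infty$. We prove that the exact lowest energies become degenerate as well, in all but $o(N)$ of the $N+1$ quasielectron angular momentum sectors, and that the trial energies come arbitrarily close to them. The quasielectron energy on the sphere converges to the same limit.

---

The hierarchical theory of the fractional quantum Hall effect (FQHE) treats the quasiparticles of the Laughlin state [1] as particles in a degenerate Landau level [2]. For quasiholes and a short range interaction, this degeneracy is exact. Quasielectrons have positive energy, their eigenfunctions are unknown, and on a disk no symmetry relates their different angular momenta. Kasner and Apel [3] constructed $N+1$ trial states with the correct filling factor and argued that their energies should merge in the thermodynamic limit. This letter proves the degeneracy for a new family of trial states and for the exact spectrum. We first fix the notation and recall earlier work, then state the result and give its proof.

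---

The orbitals of the lowest Landau level are $\phi_j=z^j/\sqrt{j!}$, with weight $e^{-|z|^2}/\pi$. They have annihilators $c_j$ and occupations $n_j$, and the total angular momentum is $M=\sum jn_j$. Each pair with relative angular momentum one costs unit energy:

$$H=\sum_{p\ge1}B_p^\dagger B_p,\qquad B_p=\sum_{i<j,\ i+j=p}b_{ij}c_jc_i,\qquad b_{ij}\propto(j-i)w_iw_j. \tag{1}$$

Here $\sum b_{ij}^2=1$ for each $p$, and $w_j=j!^{-1/2}$. The weights $w_j=[j!(Q-j)!]^{-1/2}$ give the Hamiltonian $H_Q$ on the sphere with $Q$ flux quanta. We write $\|B\psi\|^2=\langle\psi,H\psi\rangle$.

The kernel $Z$ of $H$ on Fock space, with projection $P$, is spanned by the Laughlin states $\Psi_N\propto\prod_{i<j}(z_i-z_j)^3$ times symmetric polynomials [4]. On the sphere we write $Z_Q$ and $P_Q$. The subspace of $Z$ in which the orbitals $j<q$ are empty is $Z^{(q)}$. The state $\Psi_N$ has $M=M_N^*=3N(N-1)/2$.

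As in [3], a *quasielectron on the disk* is defined by the cutoff $j\le m_{max}=3(N-1)-1$. Let $\Pi$ project on the states obeying it, and let $E_N(k)$ be their lowest energy at $M=M_N^*-k$, for $0\le k\le N$.

---

The trial states of [3] obey the cutoff, but their degeneracy was not proved. Later comparisons for small $N$ favoured Jain's function and found nearly degenerate exact energies [5]. Other proposals use composite fermions and conformal field theory [6], or fuse an electron with two quasiholes [7]. For bosons, numerical evidence for a similar plateau is discussed in [8].

On the rigorous side, the gap

$$H^2\ge\gamma H,\qquad H_Q^2\ge\gamma H_Q\quad(Q\text{ large}) \tag{2}$$

on the whole Fock space was recently proved in [9], and $\gamma=1/5$ is admissible [10]. It is our main input. Its stability under weak disorder was proved in [11]. That work decomposes a spherical zero mode by successively removing a flux quantum or an electron at a pole. It also shows that the gap survives the pinning of quasiholes, compares neighbouring fluxes, and lowers the energy by emptying a region. We use all four ideas, in versions derived below. Infinite-volume Laughlin states on cylinders are treated in [12].

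These results bound the quasielectron energy from below. To our knowledge, neither its convergence nor its independence of $k$ has been established.

---

Our proposal is the following. Let $\Theta_N\propto\prod_iz_i^2\,\Psi_N$ be the normalized state with two quasiholes at the origin. Let $O$ be a polynomial in finitely many $c_j,c_j^\dagger$, independent of $N$, which raises $N$ by one and $M$ by $\ell$, and for which $\|O\Theta_N\|\not\to0$. Put

$$\Phi^O_k=\Pi\,O\,c_{2N+k+\ell}\,\Theta_N. \tag{3}$$

This state has $N$ electrons, angular momentum $M_N^*-k$ and the correct cutoff. The operator $O$ turns the two quasiholes into a quasielectron, and $O=c_0^\dagger$ is the fusion of [7]. The annihilator sets the angular momentum. We consider sequences $k=k_N$ with

$$k/\sqrt N\to\infty,\qquad (N-k)/\sqrt N\to\infty. \tag{4}$$

**Theorem.** *There is a constant $\varepsilon$, with $1/5\le\varepsilon\le3$, such that:*

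*(a) Under (4), the energy of $\Phi_k^O$ tends to a number $\varepsilon_O$ independent of the sequence $k_N$, and $\inf_O\varepsilon_O=\varepsilon$.*

*(b) Under (4), $E_N(k)\to\varepsilon$. If the cutoff is dropped, $k/\sqrt N\to\infty$ and $N-k\to\infty$ suffice.*

*(c) The $N$-electron ground state energy of $H_Q$ at $Q=3(N-1)-1$ tends to $\varepsilon$.*

*(d) $E_N(0)=O(N^{-1/2})$, so the degeneracy cannot include all $N+1$ sectors.*

The main difficulty is the lower bound. We show that an excitation of energy below $\varepsilon$ can be undone locally at fixed electron number. This changes $M$ by only $O(\sqrt N)$, so such excitations cannot account for $k\gg\sqrt N$.

---

We begin with locality estimates of Lieb–Robinson type, cf. [13]. Let $\mathcal A$ be the C\*-algebra generated by the $c_j$, and $\mathcal A^r$ its elements that raise $N$ by $r$. The subalgebra of the orbitals $j\le L$ is $\mathcal A_L$, and its elements are called *local*.

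Let $A_x$ and $u_j(x)$ be the magnetic translates of $A$ and $\phi_j$ by $x\in\mathbb C$. Put $c(x)=c(u_0(x))$, $B(x)=(B_1)_x$ and $h(x)=B(x)^\dagger B(x)$. With $dx=2d^2x/\pi$, Schur's lemma gives, for every unit vector $v$,

$$H=\int h(x)\,dx=\int\Big(\sum_pv_pB_p\Big)_x^\dagger\Big(\sum_pv_pB_p\Big)_x dx,\qquad\sum_jb_{ij}^2\le4. \tag{5}$$

On the plane $b_{0j}^2=j2^{1-j}$. On the sphere (5) holds with rotations in place of translations.

Let $\langle y\rangle=(1+|y|^2)^{1/2}$. The symbol $\kappa$ denotes a bounded function that decreases faster than any power and may change from line to line. With graded commutators, define

$$F_X(y)=\|[c(y),X]\|+\|[c(y)^\dagger,X]\|.$$

We call $X$ *localized* at $x$ with size $\sigma$ if $\|X\|\le C\sigma$ and $F_X(y)\le\sigma\kappa(y-x)$. It is *sharply localized* if $\kappa$ decays exponentially.

For a Majorana operator $m$, averaging $X$ with $\pm mXm$ removes its commutator with $m$ and changes it by at most $\|[m,X]\|$. Doing so for all orbitals $j>L$ gives

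$${\rm dist}(X,\mathcal A_L)\le C\sum_{j>L}\int|\langle u_0(y),\phi_j\rangle|F_X(y)\,dy. \tag{6}$$

A localized $X$ is therefore a rapidly convergent sum of translated local operators. For each term, average a second operator $A$ over the orbitals of that term. This gives

$$\|[X,A]\|\le\sigma\,(\kappa*F_A)(x), \tag{7}$$

with exponential $\kappa$ in the sharp case.

Suppose a dynamics $A(t)$ is generated by an integral of uniformly localized even terms. The commutator of the generator with $c(y)$ is localized at $y$, so (7) yields

$$F_{A(t)}\le F_A+\Big|\int_0^t\kappa*F_{A(s)}\,ds\Big|.$$

By Gronwall's inequality, localization persists for bounded times. If the terms and $A$ are sharply localized, then $F_{A(t)}(y)\le C\min(1,e^{C|t|-c|y-x|})$. For sharply localized terms, the localization constants of any localized $A$ thus grow only polynomially in $t$.

In particular, let $\tau_t(A)=e^{itH}Ae^{-itH}$, and let $\vartheta$ be an even real Schwartz function with integral one and frequencies in $(-\beta,\beta)$. The *filtered* operator $\tilde A=\int\vartheta(t)\tau_t(A)\,dt$ is localized if $A$ is. If $\beta$ lies below the gap, then

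$$\tilde AP=P\tilde A=PAP. \tag{8}$$

---

Next we pin $q\le3$ quasiholes at the origin, on the plane or the sphere. Up to normalization, $b_{ij}^2$ is $(j-i)^2$ times a binomial or hypergeometric distribution. In that distribution $j-i$ has variance at least $\frac12\min(p,2Q-p)$. Hoeffding's Gaussian tail bound [14] gives, for sums over $i+j=p$ and uniformly in $Q\le\infty$,

$$\sum b_{ij}^2(j-i)^2\le Cp,\qquad\sum|b_{ij}||j-i|^n\le C_np^{n/2+1/4},\qquad\sum_{|j-i|>p/2}|b_{ij}|\le Ce^{-cp}. \tag{9}$$

Restrict the Hamiltonian to states with the orbitals $j<q$ empty, relabel $j\to j-q$, and call the result $H^{(q)}$. Up to factors between a positive constant and one, its pair operators $B_p^{(q)}$ have the form (1) with weights

$$w_je^{f(j)},\qquad f(j)=-\tfrac12\sum_{l=1}^q\log(j+l).$$

Here $w$ belongs to the plane, or to the sphere of flux $Q-q$.

Let $g=f$ on $[J,\infty)$, continued by its tangent on $[0,J]$, so that $|g''(j)|\le C(j+J)^{-2}$. Let $B_p'$ and $H_q'$ belong to the weights $we^g$. The factor $e^{g(i)+g(j)-2g(p/2)}$ equals $1+O((j-i)^2/(p+J)^2)$ unless $p>J$ and $|j-i|>p/2$. In that case it is bounded by a power of $p$. By (9),

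$$\|B'_p-B_p\|\le Cp^{5/4}(p+J)^{-2}+Ce^{-cp}1_{p>J}.$$

The squares sum to $O(J^{-1/2})$. We fix $J$ so that this sum is at most $\eta^2$, where $\eta=\sqrt\gamma/4$.

The operator $W=\exp\sum_j(f-g)(j)n_j$ is local and invertible, and it converts one set of weights into the other. Hence

$$\|(B'-B)\psi\|\le\eta\|\psi\|,\qquad c\|B^{(q)}\psi\|\le\|B'W\psi\|\le C\|B^{(q)}\psi\|. \tag{10}$$

The form of $H_q'$ is at most $\eta^2$ on $Z$ and at least $9\eta^2$ on $Z^\perp$. A change of weights preserves the dimension of the kernel in each $(N,M)$ sector. So $H_q'$ has a gap of at least $9\eta^2$, and $H^{(q)}$ has a gap by (10).

By (5),

$$\|B(1-n_j)\psi\|\le\|B\psi\|+2\|c_j\psi\|. \tag{11}$$

It follows that $H+n_0+\dots+n_{q-1}$ has a gap above its kernel $Z^{(q)}$.

---

We now show that there is a state $\omega$ on $\mathcal A$, with $\omega(c_i^\dagger c_j)=\delta_{ij}/3$, such that

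$$\langle\varphi_N,A\varphi_N\rangle\to\omega(A)\qquad(A\in\mathcal A^0) \tag{12}$$

for all normalized $N$-electron zero modes $\varphi_N$ with $M\le M_N^*+d$, where $d$ is fixed. It suffices to treat local self-adjoint $A$.

For $j\le Q/2$, the logarithm of the ratio of spherical to planar weights has second derivative $O(Q^{-1})$. For the fluxes $Q$ and $Q-q$ this becomes $O(Q^{-2})$. Consequently

$$|b^Q-b|\le Cp^2Q^{-1}(|b^Q|+|b|),\qquad|b^Q-b^{Q-q}|\le Cp^2Q^{-2}(|b^Q|+|b^{Q-q}|).$$

In a commutator with an element of $\mathcal A_L$, the terms with $p>4L$ are exponentially small by (9). So commutation with $H_Q-H$ and with $H_Q-H_{Q-q}$ preserves localization at the origin, with sizes $Q^{-1}$ and $Q^{-2}$ respectively. Two applications of Duhamel's formula give

$$\tau_t^Q(A)=\tau_t(A)+i\int_0^t\tau_{t-s}\big([H_Q-H,\tau_s(A)]\big)ds+O\big(Q^{-2}(1+|t|)^C\big).$$

The operators $\tilde A_Q$ filtered with $H_Q$ therefore satisfy $\tilde A_Q-\tilde A_{Q-q}=O(Q^{-2})$. They also commute up to $O(Q^{-2})$ with bounded operators on the last $J+3$ orbitals.

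Use (10) at the opposite pole, with operators $W_1$ and $W_3$, and define

$$X\varphi=\big(P_{Q-1}W_1(1-n_Q)\varphi,\ P_{Q-3}W_3c_Q\varphi\big),\qquad\varphi\in Z_Q.$$

If the last $q$ orbitals of $\psi$ are empty, (2) and (10) give $\|P_{Q-q}W_q\psi\|\ge c\|\psi\|-C\|B\psi\|$. The vector $c_Q\varphi$ is a zero mode whose last three orbitals are empty, and $\|B(1-n_Q)\varphi\|\le2\|c_Q\varphi\|$. Thus $X$ is bounded above and below, uniformly in $Q$.

By (8), $X$ intertwines the compressions of $A$ up to $O(Q^{-2})$. So does the isometry $X(X^\dagger X)^{-1/2}$.

Iterate this isometry. Its first branch lowers the quasihole number $n=Q-3(N-1)\ge0$ by one, at fixed $N$ and $M$. Its second branch removes an electron, keeps $n$, and lowers $M-M_N^*\ge0$ by $n$. Hence $n=0$ once $d+1$ electrons have been removed, and every history ends in the spherical Laughlin state of $N-d-1$ electrons. The errors in the expectation of $A$ add up to $O(1/(N-d))$.

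The same estimate shows that the spherical Laughlin states converge. We call their limit $\omega$, and rotation invariance gives its one-body density matrix. A planar zero mode is the limit $Q\to\infty$ of the same polynomial on the sphere, so (12) follows.

---

We return to the plane and construct operators which insert quasiholes or an electron at the origin. Let $\Sigma\phi_j=\phi_{j+1}$, and let $\Gamma$ be the corresponding isometry of Fock space. For $y\neq0$ put $y^+=y(1+|y|^{-2})^{1/2}$. This map preserves area. We claim that

$$c(\Sigma^\dagger u_i(y^+))-e^{-i\arg y}c(u_i(y))\quad\text{is sharply localized at $y$ with size }\langle y\rangle^{-2},\qquad i=0,1. \tag{13}$$

Indeed, $\Sigma^\dagger=(a^\dagger a+1)^{-1/2}a$ with $a=\partial_z$. Write the inverse square root as a Laplace integral, and differentiate to pass from $u_0$ to $u_1$. For $x>0$ one obtains

$$\Sigma^\dagger u_0(x)=\int u_0(e^{-s}x)\,dm,$$

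$$\Sigma^\dagger u_1(x)=\int\Big[e^{-s}u_1(e^{-s}x)+\frac{1-x^2(1-e^{-2s})}{x}\,u_0(e^{-s}x)\Big]dm,$$

where $dm=x(\pi s)^{-1/2}\exp[-s-x^2(1-e^{-2s})/2]\,ds$ on $s>0$.

The mass of $m$ is $1+O(x^{-2})$, and $sx^2$ has mean $\frac12+O(x^{-2})$ and bounded moments. The displacement $D=x(1-e^{-s})$ is damped by $e^{-xD/2}$. Expand around the mean displacement $1/(2x)+O(x^{-3})$. The terms of order $1/x$ cancel, which proves (13).

It follows that $H^{(1)}-H$ is an integral of sharply localized terms of size $\langle y\rangle^{-2}$. All the $H^{(q)}$ are integrals of sharply localized terms of bounded size.

We use the spectral flow [15]. For a piecewise smooth path $K_t$, this is the unitary generated by $\int\mathcal W(s)e^{isK_t}\dot K_te^{-isK_t}ds$. The weight $\mathcal W$ is fixed and decreases faster than any power. It can be chosen so that the flow transports every spectral subspace that stays separated by $8\eta^2$. We apply this in each $(N,M)$ sector.

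Let $U$ be the flow of the segment from $H$ to $H^{(1)}$, and put $G=\Gamma U$. Let $U_q$ be the flow of the polygon $H,H_1',\dots,H_q'$. Along this polygon the spectrum avoids $(\eta^2,9\eta^2)$, so $U_qZ=\ker H_q'$.

If two of our paths differ by terms sharply localized at the origin, their flows differ by a unitary localized there. This follows from Duhamel's formula and the bound on $F_{A(t)}$. By (9), it applies when $H_q'$ is replaced by $H^{(q)}$. It also applies when the terms containing the orbital $0$ are deleted, after which $\Gamma$ intertwines $H^{(q)}$ with $H^{(q+1)}$. Moving the factors $\Gamma$ to the left, we find

$$G^q=R_q\Gamma^qU_q,$$

with $R_q$ unitary and localized at the origin.

Let $H_a$ be $H_q'$ in the original labels, plus $n_0+\dots+n_{q-1}$, and let $P_a$ project on its kernel. Then $H_a$ has a gap, $H_a-H$ is sharply localized at the origin, and $W^{-1}$ maps $\ker H_a$ onto $Z^{(q)}$.

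The operator $c_0$ maps $Z\ominus Z^{(1)}$ onto $Z^{(3)}$, because symmetric polynomials extend to one more variable. It is bounded below there by the gap of $H+n_0$. Set $Y=W^{-1}$ for $q=1,2$, and $Y=c_0^\dagger W^{-1}$ for $q=3$. In each case $PYP_a$ is bounded below on $\ker H_a$.

The operator $Y'=\int\vartheta(t)e^{itH}Ye^{-itH_a}dt$ is localized at the origin, and $PY'=Y'P_a=PYP_a$ for small $\beta$. Choose a smooth function $\zeta$ with $\lambda\zeta(\lambda)^2\le1$, equal to $\lambda^{-1/2}$ on the spectrum of $Y'^\dagger Y'$ in $\ker H_a$. For $q=1,2,3$, denote the operator

$$Y'\,\zeta(Y'^\dagger Y')\,\Gamma^qU_q$$

by $S$, $S_2$ and $V$ respectively. They have three properties:

- Each is of the form $RG^q$, with $R$ a contraction localized at the origin.
- They commute with $P$ and map $Z$ isometrically onto $Z^{(1)}$, $Z^{(2)}$ and $Z\ominus Z^{(1)}$.
- They raise $M$ by $qN$, and only $V$ adds an electron.

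Thus, up to phases in the last two equations,

$$(SS^\dagger+VV^\dagger)P=P,\qquad V\Psi_N=\Psi_{N+1},\qquad S_2\Psi_N=\Theta_N. \tag{14}$$

A product $\mu$ of these operators will be called a *word*, and the sum of its $q$'s its *flux*. If $\mu$ and $\nu$ have equal flux, then $\mu\mathcal A\nu^\dagger$ and $\mu^\dagger\mathcal A\nu$ lie in $\mathcal A$.

---

Repeated insertion of electrons produces the Laughlin liquid at the origin, uniformly in the initial zero mode:

$$\big\|P\big(V^{\dagger n}AV^n-\omega(A)\big)P\big\|\to0\qquad(n\to\infty,\ A\in\mathcal A^0). \tag{15}$$

To prove this, take $A$ local. We have $[c(u),\Gamma^\dagger A\Gamma]=\Gamma^\dagger[c(\Sigma u),A]\Gamma$. Also, $Uc(y)U^\dagger-c(y)$ is localized at $y$ with size $\langle y\rangle^{-2}$. So (7) and (13) give, for every even $A$,

$$F_{G^\dagger AG}(y)\le F_A(y^+)+\langle y\rangle^{-2}(\kappa*F_A)(y).$$

Since $V=RG^3$ with $\|R\|\le1$, it follows that

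$$F_{V^\dagger AV}(y)\le F_A(y')+\langle y\rangle^{-2}(\kappa*F_A)(y)+\|A\|\kappa(y),\qquad|y'|^2=|y|^2+3,$$

where $\kappa$ does not depend on $A$.

Suppose $F_A\le C_0\langle y\rangle^{-K}$ with $C_0\ge\|A\|$. For large $|y|$, the right side is at most

$$C_0\langle y\rangle^{-K}\Big[1-\big(\tfrac32K-\|\kappa\|_1-o(1)\big)\langle y\rangle^{-2}\Big].$$

If $K$ is large, the assumed bound is reproduced outside some radius $r_0$. Inside, it holds trivially once $C_0\ge4\|A\|\langle r_0\rangle^K$. All the operators $V^{\dagger n}AV^n$ therefore obey one such bound. By (6), they form a relatively compact set in norm.

By (12), every limit point has expectation $\omega(A)$ in each normalized zero mode with fixed $N$ and bounded $M$. Its compression to $Z$ is therefore $\omega(A)P$, which proves (15).

For a word $\mu$, put $\omega_\mu(A)=\omega(\mu^\dagger A\mu)$. By (14) and (15), $\omega_V=\omega$, the states $\Theta_N$ converge to $\omega_2:=\omega_{S_2}$, and $\omega_{\mu V^n\nu}\to\omega_\mu$. We can now define

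$$\varepsilon_O=\frac{\omega_2(O^\dagger[H,O])}{\omega_2(O^\dagger O)},\qquad\varepsilon=\inf_O\varepsilon_O, \tag{16}$$

where $O$ runs over the local elements of $\mathcal A^1$. By rotation invariance, those with definite $\ell$ suffice. The choice $O=c_0^\dagger$ gives $\varepsilon\le\sum_{j\ge2}j2^{1-j}=3$.

---

To describe excitations of the infinite system we use particle loss. For $0\le t_j\le1$, let $\Lambda$ be the unital completely positive map which replaces $c_j$ by $t_jc_j$ in normal ordered products. Normal ordering gives, with the sign set by the parity of $X$,

$$c(u)\Lambda(X)=\Lambda\big(c(tu)X\big)\pm\Lambda(X)\,c\big((1-t^2)u\big). \tag{17}$$

First take $t_j=e^{-\alpha j}$. Since $\Lambda(M)$ is bounded, $\Lambda$ maps all bounded operators into $\mathcal A$. By (2), the operator $P_\alpha=\Lambda(P)$ satisfies

$$0\le1-P_\alpha\le\gamma^{-1}\Lambda(H),\qquad\Lambda(H)=\sum_pe^{-2\alpha p}B_p^\dagger B_p. \tag{18}$$

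Apply (17) twice with $X=1-P$, and use $B_pP=0$. This gives

$$B(y)P_\alpha=B(y)-\Lambda^2(B(y))+\text{three terms }\Lambda\big(X'(1-P)\big)X''.$$

Here $\|X'\|\le1$, and $X''$ is a product of annihilators of norm at most $C\alpha\langle y\rangle^2$. The operators $X''$ commute with all $B_p$. The Schwarz inequality for $\Lambda$ and (18) now yield

$$\|B(y)P_\alpha\chi\|\le\Big\|\sum_pv_pB_p\chi\Big\|+C\alpha\langle y\rangle^2\langle\chi,\Lambda(H)\chi\rangle^{1/2},\qquad\|v\|\le C\alpha\langle y\rangle^2. \tag{19}$$

The same expansion shows that $\|B(y)P_\alpha\|\to0$ as $\alpha\to0$.

Now take any gauge invariant state on $\mathcal A$ of finite energy. Its GNS space $\mathcal K=\bigoplus\mathcal K_r$ is graded by the electron number relative to the cyclic vector $\Omega$. The closed form $\sum_p\|B_p\xi\|^2$ defines a Hamiltonian $\hat H$, with kernel $\mathcal Z=\bigoplus\mathcal Z_r$. We need four facts.

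(i) *$\hat H\ge\gamma$ on $\mathcal Z^\perp$.* Weak limit points of $P_\alpha\xi$ as $\alpha\to0$ lie in $\mathcal Z$. For $\xi\perp\mathcal Z$ we thus have $\langle\xi,P_\alpha\xi\rangle\to0$, and (18) applies.

(ii) *Unit vectors $\varphi\in\mathcal Z$ satisfy $|\langle\varphi,A\varphi\rangle|\le\|PAP\|$.* By (18), the state $\langle\varphi,\Lambda(\cdot)\varphi\rangle$ is supported on $Z$, and $\Lambda(A)\to A$. In particular, identities between elements of $\mathcal A$ that hold on $Z$ also hold on $\mathcal Z$.

(iii) *$\mathcal A\mathcal Z$ spans a dense subspace.* Its orthogonal complement is invariant under $\mathcal A$. If it were nonzero, the projection $\xi$ of $\Omega$ on it would be a nonzero vector of finite energy.

Take $t_j=t(j/L)$, with $t$ smooth, zero on $[0,1]$ and one on $[2,\infty)$. On even operators, $\Lambda=\sum K_a^\dagger(\cdot)K_a$. The $K_a$ are the local products formed by choosing, for each $j$, either $(1-t_j^2)^{1/2}c_j$ or $1-(1-t_j)n_j$. By (9),

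$$\sum_p\|\Lambda(B_p)-t(p/2L)^2B_p\|^2=O(L^{-1/2}).$$

Hence $\sum_a\|BK_a\xi\|^2\to0$, whereas $\sum_a\|K_a\xi\|^2=\|\xi\|^2$. This contradicts (i).

(iv) *For $\varphi\in\mathcal Z$, $e^{it\hat H}A\varphi=\tau_t(A)\varphi$. The vectors $A\varphi$ with local $A\in\mathcal A^r$ form a core for $\hat H$ in $\overline{\mathcal A^r\varphi}$.* For localized $A$, the series $[H,A]$ converges in norm by (9), and $\hat HA\varphi=[H,A]\varphi$. So $\tau_t(A)\varphi$ solves the Schrödinger equation. These vectors form a dense invariant domain, and local approximations converge in the graph norm.

By (iv), $\varepsilon$ is the bottom of the spectrum in the sector $\mathcal K_1$ of $\omega_2$.

---

The central statement is that, in every such representation,

$$1_{[0,\varepsilon)}(\hat H)\,\mathcal K_0\subset\overline{\operatorname{span}}\;\mathcal A^0\mathcal Z_0. \tag{20}$$

By (iii), $\mathcal K_0$ is spanned by the sets $\mathcal A^r\mathcal Z_{-r}$. Those with $r\le0$ lie in the right side, since annihilators preserve $\mathcal Z$. Let $r\ge1$.

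By (14) and (ii), the operators $\mu\mu^\dagger$, for words in $S$ and $V$, define a projection valued measure on the infinite strings of these two letters. It acts on each $\mathcal Z_{-r}$. We split the strings into two classes.

Suppose $\mu$ contains at least $3r$ letters $S$. Then there is a word $\nu$ of equal flux with $r$ more letters $V$. On $\mathcal Z$ we have $\mu\mu^\dagger=(\mu\nu^\dagger)(\nu\mu^\dagger)$, and $\nu\mu^\dagger$ maps $\mathcal Z_{-r}$ to $\mathcal Z_0$. Therefore $\mathcal A^r\mu\mu^\dagger\mathcal Z_{-r}\subset\mathcal A^0\mathcal Z_0$.

The remaining strings are countably many. They have the form $\mu VVV\cdots$, where $\mu$ has $s<3r$ letters $S$. A unit vector $\varphi$ belonging to such a string is fixed by all the operators $\mu V^nV^{\dagger n}\mu^\dagger$. By (15) and (ii), its state is $\omega_\mu$.

The word $\mu_n=\mu V^nS^{3r-1-s}$ has the same flux as $S_2V^l$ for a suitable $l$. The operator $Y=\mu_n(S_2V^l)^\dagger$ lies in $\mathcal A^{1-r}$, preserves zero modes, and satisfies $\omega_{\mu_n}(A)=\omega_2(Y^\dagger AY)$. For local $O\in\mathcal A^r$, the product $OY$ adds one electron. Hence

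$$\omega_{\mu_n}(O^\dagger[H,O])\ge\varepsilon\,\omega_{\mu_n}(O^\dagger O).$$

Let $n\to\infty$. By (iv), $\hat H\ge\varepsilon$ on $\overline{\mathcal A^r\varphi}$.

These subspaces, and the right side of (20), are invariant under $e^{it\hat H}$ and together span $\mathcal K_0$. This proves (20).

---

We turn to the lower bound, for which we drop the cutoff. Let $\mathcal H(k)$ be the sum of the sectors with $N'\le N$ electrons and $M\le M^*_{N'}-k$, and let $e(k)$ be its lowest energy. This is nondecreasing in $k$, and $e(k)\ge\gamma$ for $k\ge1$.

Suppose that $e(k_N)\le\varepsilon'<\varepsilon$ along a sequence with $k_N/\sqrt N\to\infty$. Divide $[1,k_N]$ into a slowly growing number of equal intervals. On one of them $e$ increases by $o(1)$. We thus find $k\le k_N$ and $L\gg\sqrt N$ with

$$e(k)-e(k-L)\to0. \tag{21}$$

Let $\psi$ be a ground state in $\mathcal H(k)$, with energy $E$, definite electron number and angular momentum $M_\psi$. We must find a point at which $\psi$ is excited, although the excitation may be spread over the whole disk.

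Fix $\beta<\min(\gamma/2,\varepsilon-\varepsilon')$. For a weight $\theta$,

$$\Big[H,\int\theta h\Big]=\iint(\theta(y)-\theta(y'))\,B(y')^\dagger[B(y'),B(y)^\dagger]B(y)\,dy\,dy'.$$

The inner commutator has Gaussian decay in $y-y'$. For $\theta(y)=e^{-|y-x|/(1+|t|)}$, the expectation of $\int\theta h$ therefore changes by a bounded factor during the time $t$.

For $p=1,2$ we also have $(B_p^\dagger B_p)_x\le C\int_{|y-x|<1}h(y)\,dy$. Put $[\chi]_x^2=\int\kappa(y-x)\|B(y)\chi\|^2dy$. For a suitable $\kappa>0$, the filtered energy density obeys

$$|\langle\chi',\tilde h(x)\chi\rangle|\le[\chi']_x[\chi]_x,\qquad\|[M,\tilde h(x)]\chi\|\le C\langle x\rangle[\chi]_x. \tag{22}$$

The second bound holds because $[M,h(x)]$ is $O(|x|)$ times $B(x)^\dagger(B_2)_x$ and its adjoint.

Translate (18) and (19), and integrate using (5). This gives

$$\int\|(1-P_\alpha)_x\psi\|^2dx\le CE/\alpha,\qquad\int[(P_\alpha)_x\psi]_x^2\,dx\le C\alpha E,\qquad\int[\psi]_x^2\,dx\le CE.$$

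Insert $1=(1-P_\alpha)_x+(P_\alpha)_x$ into $E=\int\langle\psi,\tilde h(x)\psi\rangle dx$. Then

$$E\le C(E/\alpha)^{1/2}\Big(\int\|\tilde h(x)\psi\|^2dx\Big)^{1/2}+C\alpha^{1/2}E.$$

Fix $\alpha$ small. There is then a point $x$ with $\|\tilde h(x)\psi\|\ge c[\psi]_x>0$, where $c$ does not depend on $N$.

Let $\xi$ be $\tilde h(x)\psi$, normalized. Its energy spectrum lies below $E+\beta$. By (22),

$$|\langle\chi,\xi\rangle|\le C[\chi]_x,\qquad\|(M-M_\psi)\xi\|\le C\langle x\rangle. \tag{23}$$

Pass to a subsequence along which the states $A\mapsto\langle\xi,A_x\xi\rangle$ converge. By Fatou's lemma, the limit vector $\Omega$ has mean energy at most $\varepsilon'+\beta<\varepsilon$. The first bound in (23) passes to the limit and shows that $\Omega\perp\mathcal Z$.

Call $r\ge0$ *allowed* if $O_x\xi$ lies in $\mathcal H(k-L)$ up to $o(1)$, for every $O\in\mathcal A^{-r}$. Let such an $O$ have its frequencies in a compact subset of $(-\infty,-2\beta)$. Then $O_x\xi$ has energy below $E-\beta$, and (21) forces $O_x\xi\to0$. So $O\Omega=0$.

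By (iv), for $g\in C_c^\infty(2\beta,\infty)$, $A\in\mathcal A^r$ and $\varphi\in\mathcal Z$, the vector $g(\hat H)A\varphi$ equals $O^\dagger\varphi$ with $O$ of this kind. Together with (i) and $\Omega\perp\mathcal Z$, this gives

$$\Omega\perp\mathcal A^r\mathcal Z_{-r}\quad\text{for every allowed }r. \tag{24}$$

For local $O\in\mathcal A^{-r}$ we have $\|[M,O_x]+r|x|^2O_x\|\le C\langle x\rangle$. By (23), $O_x\xi$ has angular momentum $M_\psi-r|x|^2+O(\langle x\rangle)$ in mean square. Along a further subsequence, one of two cases occurs.

If $|x|^2\le4N$, then $r=0$ is allowed, since $L\gg\sqrt N$. By (24) and (20), $\Omega$ has mean energy at least $\varepsilon$. This is a contradiction.

If $|x|^2>4N$, then every $r\ge1$ is allowed, since $M^*_{N'-r}\ge M^*_{N'}-3rN$. By (iii) and normal ordering, $\mathcal Z_0$ and the sets $\mathcal A^r\mathcal Z_{-r}$ with $r\ge1$ span $\mathcal K_0$. So $\Omega=0$, again a contradiction.

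We have proved $\liminf e(k_N)\ge\varepsilon$, which is the lower bound in (b).

For (c), let $\psi$ be the spherical ground state. It is not a zero mode, so $E\ge\gamma$. The construction of $\xi$ and the first bound in (23) used only (2), (5), (17), and the Gaussian decay and moments of coherent states. These hold uniformly in $Q$, with rotations in place of translations. Also $\tau_t^Q(A)\to\tau_t(A)$, as shown above. Since $\psi$ minimizes the energy among all $N$-electron states, (24) holds for $r=0$ with no condition on $M$. Then (20) gives $\liminf E\ge\varepsilon$.

---

It remains to evaluate the trial states. Let $\bar n_j=\|c_j\Theta_N\|^2$. We need

$$\bar n_j=O(N^{-1/2})\quad(j>m_{max}),\qquad\bar n_{2N+k+\ell}\to\tfrac13\quad\text{under (4)}. \tag{25}$$

Filter with the gapped operator $H+n_0+n_1$. Then $\tilde c_j\Theta_N=c_j\Theta_N$. Moreover $\tilde c_j^\dagger\Theta_N=0$ for $j<3N+2$, because $\Theta_{N+1}$ has the least angular momentum among the $(N+1)$-electron states in $Z^{(2)}$. For these $j$, the number $\bar n_j$ is the expectation of $\{\tilde c_j,\tilde c_j^\dagger\}$. By rotation invariance,

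$$\frac{e^{-r^2}r^{2j}}{j!}\,\bar n_j=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{ij\theta}\big\langle\Theta_N,\{\tilde c(re^{i\theta}),\tilde c(r)^\dagger\}\Theta_N\big\rangle.$$

The anticommutator is bounded by $\kappa(r\theta)$. At $r^2=j+1$, the prefactors for $j$ and $j+1$ are equal and of order $1/r$. Subtracting the two equations gives

$$|\bar n_{j+1}-\bar n_j|\le C(j+1)^{-1/2}. \tag{26}$$

As $\bar n_j=0$ for $j\ge3N$, the first part of (25) follows. The same argument applies to $\Psi_N$, filtered with $H$. By (11), the energy of $\Pi\Psi_N$ is therefore $O(N^{-1/2})$, which is (d).

For the second part, take any limit of the states $\Theta_N$ seen from points $x>0$ with $x\to\infty$ and $3N-x^2\gg\sqrt N$. We claim that $\mathcal Z_1=0$ in this limit.

Otherwise, by (iv), some local $O\in\mathcal A^1$ would make the energy of $O_x\Theta_N$ smaller than half the gap of $H+n_0+n_1$. This vector would keep a finite overlap with $Z^{(2)}$. But $O_x$ raises $M$ by $x^2+O(x)$, whereas at least $3N+2$ is required.

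Strings with three letters $S$ therefore do not occur in $\Omega$, since they would allow an electron to be added. So $\Omega$ is a sum of vectors belonging to strings $\mu VVV\cdots$. By (13), the density $\omega_\mu(c(y)^\dagger c(y))$ tends to $1/3$ as $y\to\infty$. The cross terms tend to zero, because $c(y)^\dagger c(y)$ commutes asymptotically with each $\mu\mu^\dagger$.

The density of $\Theta_N$ is radial, so the limiting density depends only on ${\rm Re}\,y$. It is consequently equal to $1/3$ everywhere.

For $j=2N+k+\ell$, the functions $u\mapsto\bar n_{j+u\sqrt j}$, interpolated linearly, are equicontinuous by (26). We have just shown that every limit function, convolved with a Gaussian, equals $1/3$. The Fourier transform of a Gaussian has no zeros, so the limit function itself equals $1/3$. This proves (25).

Let $A\in\mathcal A^0$ commute with $M$. The state $\Theta_N$ spans its sector of $Z^{(2)}$, so $\tilde A\Theta_N=\langle\Theta_N,A\Theta_N\rangle\Theta_N$. Also $c_j\Theta_N\in Z^{(2)}$, and $\|[\tilde A,c_j]\|\to0$. Hence

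$$\langle c_j\Theta_N,Ac_j\Theta_N\rangle\to\tfrac13\,\omega_2(A).$$

Taking $A=O^\dagger O$ and $A=O^\dagger[H,O]$, we see that the energy of $Oc_j\Theta_N$ tends to $\varepsilon_O$. Only three orbitals of this state lie above $m_{max}$. By (25) and (11), the projection $\Pi$ changes its norm and energy by $o(1)$. This proves (a), the upper bound in (b), and $\varepsilon\ge\gamma$.

Without the cutoff, $O\Theta_{N-1}$ is a trial state at $k=N-1-\ell$. Multiplication by $\sum z_i$ commutes with $H$ and carries its bound to every smaller $k$. This completes (b).

On the sphere with $Q=3N-4$, take the zero mode of $N-1$ electrons with the orbitals $0$ and $1$ empty. In any limit of these states, $S_2S_2^\dagger\Omega=\Omega$, by (ii) and the gap of $H+n_0+n_1$. Also $\mathcal Z_1=0$, by (2) and (iv), because there is no $N$-electron zero mode.

The word $S_2V^nS$ has the flux of $V^{n+1}$, so it cannot occur in $\Omega$. Thus $\Omega$ belongs to the string $S_2VVV\cdots$, and the limit state is $\omega_2$. Applying $O$ gives energies that tend to $\varepsilon_O$. This completes (c) and the proof of the Theorem. ∎

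---

To summarize, the quasielectron energy of the short range model at filling factor $1/3$ has a thermodynamic limit, given by the variational formula (16). It is the same on the sphere and in all sectors (4) of the disk, and the wavefunctions (3) attain it to any desired accuracy. Part (d) is consistent with the isolated low level at $M=M_N^*$ in the diagonalization reported in [3].

The Theorem does not give the numerical value of $\varepsilon$, and it does not assert a gap above the degenerate levels. Apart from $k=0$, it leaves open the sectors of the disk within $O(\sqrt N)$ of either end of the range. The Table collects the results.

**Table**

| System | Sector | Lowest energy as $N\to\infty$ | Trial state |
|---|---|---|---|
| Disk | $k=0$ | $O(N^{-1/2})$ | $\Pi\Psi_N$ |
| Disk | $k,\ N-k\gg\sqrt N$ | $\varepsilon$ | $\Phi_k^O$ |
| Plane | $k\gg\sqrt N,\ N-k\gg1$ | $\varepsilon$ | centre of mass excitations of $O\Theta_{N-1}$ |
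| Sphere | $Q=3(N-1)-1$ | $\varepsilon$ | $O$ applied to two quasiholes at a pole |

**References**

[1] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).

[2] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983); B. I. Halperin, Phys. Rev. Lett. **52**, 1583 (1984).

[3] M. Kasner and W. Apel, arXiv:cond-mat/9210004.

[4] S. A. Trugman and S. Kivelson, Phys. Rev. B **31**, 5280 (1985).

[5] M. Kasner and W. Apel, arXiv:cond-mat/9307057 and arXiv:cond-mat/9405076.

[6] J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989); T. H. Hansson, M. Hermanns and S. Viefers, arXiv:0903.0937.

[7] A. Bochniak, Z. Nussinov, A. Seidel and G. Ortiz, arXiv:2110.06216.

[8] N. Rougerie, S. Serfaty and J. Yngvason, arXiv:1212.1085.

[9] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026), github.com/openai/math.

[10] Q. Gao, arXiv:2610.12700, Theorem 1.1 and Corollary 1.3. See also M. G. Scheer and E. Khalaf, arXiv:2610.18854.

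[11] OpenAI, *Uniform Stability of the Spherical Laughlin Gap*, preprint (2026), github.com/openai/math.

[12] S. Schraven and S. Warzel, arXiv:2601.12165; S. Bachmann, S. Schraven, J. Shapiro and S. Warzel, arXiv:2608.27767.

[13] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); S. Bachmann and G. De Nittis, arXiv:2406.15670.

[14] W. Hoeffding, J. Amer. Statist. Assoc. **58**, 13 (1963).

[15] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012).
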